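# A short proof of the information-theoretic reduction of deep neural networks to linear models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the layer reduction theorem of Camilli, Tieplova, Bergamin and Barbier (2025). It states that, in the Bayes-optimal teacher-student setting, the last hidden layer of a deep network can be traded for Gaussian noise at a small cost in mutual information per sample. The proof uses Jensen's inequality, Gaussian integration by parts, and a law of large numbers for a network evaluated on two inputs. It needs no concentration of the free entropy. It also gives a smaller error, which extends the reduction from $n=o(d^{3/2})$ to $n=o(d^2)$ samples, where $d$ is the smallest width. The exponent $2$ cannot be increased.

## 1. Introduction

How much can a neural network learn from a given number of examples? The teacher-student scenario, which goes back to Gardner and Derrida (1989), makes this question independent of any training algorithm. A random teacher network labels random inputs, and a student who knows the architecture infers the weights from the labelled data. The central quantity is the mutual information between the weights and the data.

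For generalized linear models (GLMs), which have no hidden layer, its limit was established by Barbier et al. (2019). For deep networks whose widths are proportional to the number $n$ of samples, Cui et al. (2023) conjectured an equivalence with a suitably noisy GLM. Camilli et al. (2023) proved an equivalence of this kind for one hidden layer much wider than $n$. Camilli et al. (2025) then reached the proportional regime at any depth by removing the layers one at a time. Theirs is the only proof we know for deep networks. They differentiate an interpolating free entropy and obtain double and triple sums over the samples, multiplied by the log-partition function. Controlling these sums requires a variance bound for the log-partition function of the whole deep network, and this bound is the longest part of their argument.

Our tools come from a different line of work. Polyanskiy and Wu (2016) showed that, after Gaussian smoothing, entropy on $\mathbb R^n$ is $O(\sqrt n)$-Lipschitz in the quadratic Wasserstein distance; see also Otto and Villani (2000). Nourdin et al. (2014) expressed the score along a Gaussian interpolation through a Stein kernel. Ledoux et al. (2015) used that expression to bound the Wasserstein distance to a Gaussian. Stein kernels for functions of Gaussian variables are built from a classical covariance identity (Houdré et al., 1998), as in Chatterjee (2009) and Nourdin and Peccati (2009). Stein's method has also been applied to the convergence of random networks to Gaussian processes, for instance by Klukowski (2021) and Favaro et al. (2023).

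Here we combine these ideas to prove layer reduction. We keep the interpolation path of Camilli et al. (2023, 2025), up to a change of time, but analyse it differently in two ways. First, we bound the change of mutual information by the conditional mean velocity of the path. The posterior enters only through its estimate of the label noise, whose mean square is at most $n$, so no concentration is needed. Second, we compute that velocity by integrating by parts in the last hidden weights rather than the readout weights. Each off-diagonal error then appears directly as a product of two small factors. Everything we use from the works above is proved below.

**Notations.** Vectors and matrices are in bold, and scalar functions act on them entrywise. We write $\|\cdot\|$ for the Euclidean norm, $\circ$ for the entrywise product and $\mathbf I$ for the identity matrix. A dot denotes the derivative along an interpolation. $H(\cdot\mid\cdot)$ is conditional differential entropy, and $\mathbb E_{\mathcal F}$ is expectation given $\mathcal F$. The constant $C$ depends only on the activation $\varphi$ and the depth $L$, and may change between lines. All weights are the teacher's.

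## 2. Definitions and main results

The inputs $\mathbf X=(\mathbf X^{(0)}_\mu)_{\mu\le n}$ lie in $\mathbb R^{d_0}$. The teacher has weights $\boldsymbol\theta=(\mathbf a,\mathbf W^{(1)},\dots,\mathbf W^{(L)})$, with $\mathbf a\in\mathbb R^{d_L}$ and $\mathbf W^{(\ell)}\in\mathbb R^{d_\ell\times d_{\ell-1}}$. It produces labels through

$$
\mathbf X_\mu^{(\ell)}=\varphi\Big(\frac{\mathbf W^{(\ell)}\mathbf X_\mu^{(\ell-1)}}{\sqrt{d_{\ell-1}}}\Big),\qquad
S_\mu=\rho\,\frac{\mathbf a^\intercal\mathbf X_\mu^{(L)}}{\sqrt{d_L}}+\sqrt\epsilon\,\xi_\mu,\qquad
Y_\mu=f(S_\mu;\mathbf A_\mu)+\sqrt\Delta\,Z_\mu .
\tag{1}
$$

The entries of $\mathbf X,\boldsymbol\theta,\boldsymbol\xi,\mathbf Z$ are independent standard Gaussians. The $\mathbf A_\mu$ are i.i.d. and independent of all these. The parameters are $\rho\in\mathbb R$, $\epsilon\ge0$ and $\Delta>0$, and $L=0$ gives a GLM.

As in Camilli et al. (2025), we assume throughout that $\varphi$ and $f(\cdot\,;\mathbf A)$ are odd $C^2$ functions with bounded first and second derivatives, uniformly in $\mathbf A$. We let $K$ be a bound on $|f'|$.

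The inputs are independent of $(\boldsymbol\theta,\boldsymbol\xi)$, and the labels depend on $(\mathbf X,\boldsymbol\theta,\boldsymbol\xi)$ only through $\mathbf S$. The mutual information with the training set $\mathcal D_L=(\mathbf X,\mathbf Y)$ is therefore

$$
I^{(L)}_n(\rho,\epsilon):=I(\boldsymbol\theta,\boldsymbol\xi;\mathcal D_L)=H(\mathbf Y\mid\mathbf X)-H(\mathbf Y\mid\mathbf S).
\tag{2}
$$

Put $d_m=\min_{0\le\ell\le L}d_\ell$ and, for $z\sim\mathcal N(0,1)$,

$$
\sigma_0=1,\qquad \sigma_\ell=\mathbb E\varphi^2(z\sqrt{\sigma_{\ell-1}}),\qquad
\rho_\ell=\mathbb E\varphi'(z\sqrt{\sigma_{\ell-1}}),\qquad
\epsilon_\ell=\sigma_\ell-\sigma_{\ell-1}\rho_\ell^2 .
$$

**Theorem 1 (Layer reduction).** *For every $L\ge1$ and all $n,d_0,\dots,d_L$,*

$$
\frac1n\Big|I_n^{(L)}(\rho,\epsilon)-I_n^{(L-1)}(\rho\rho_L,\ \rho^2\epsilon_L+\epsilon)\Big|
\le \frac{CK|\rho|}{\sqrt\Delta}\Big(1+\sqrt{\frac n{d_m}}\Big)\frac1{\sqrt{d_m}} .
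\tag{3}
$$

Theorem 1 of Camilli et al. (2025) is this statement with an additional term $n/d_m$ inside the parenthesis on the right, so it follows from (3). No relation between the widths is assumed. Iteration leads to a GLM.

**Corollary 2 (Equivalence with a GLM).** *Let $\eta_0=\rho\prod_{i=1}^L\rho_i$ and $\gamma_0=\epsilon+\rho^2\sum_{j=1}^L\epsilon_j\prod_{i=j+1}^L\rho_i^2$. Then $\frac1n|I^{(L)}_n(\rho,\epsilon)-I_n^{(0)}(\eta_0,\gamma_0)|$ obeys the bound in (3). In particular, it tends to zero when $d_m\to\infty$ and $n=o(d_m^2)$.*

The next statement shows that the exponent $2$ is the right one. It is proved in Appendix D and is not used elsewhere.

**Proposition 3 (Failure beyond the quadratic regime).** *Let $\varphi$ be non-linear, and take $L=1$, $d_0=d_1=d$, $f(x;\mathbf A)=x$, $\rho=1$, $\epsilon=0$. If $n/d^2\to\infty$, the left side of (3) has a positive lower limit.*

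## 3. Proofs of the main results

### 3.1 Proof of Theorem 1

The argument uses three short lemmas, proved in Appendices A–C. If $\rho=0$ the two models coincide, so assume $\rho\neq0$.

Let $\mathcal F$ be generated by $\mathbf X$ and $\mathbf W^{(1)},\dots,\mathbf W^{(L-1)}$. Let $\mathbf v\in\mathbb R^{d_{L-1}}$ and $\boldsymbol\zeta\in\mathbb R^n$ be the standard Gaussian readout weights and noise of the reduced model. Define

$$
G_{\mu\nu}=\frac{\mathbf X_\mu^{(L-1)}\cdot\mathbf X_\nu^{(L-1)}}{d_{L-1}},\qquad
\alpha_{i\mu}=\frac{(\mathbf W^{(L)}\mathbf X_\mu^{(L-1)})_i}{\sqrt{d_{L-1}}},\qquad
\beta_\mu=\frac{\mathbf v^\intercal\mathbf X_\mu^{(L-1)}}{\sqrt{d_{L-1}}}.
$$

Given $\mathcal F$, the vectors $\boldsymbol\alpha_1,\dots,\boldsymbol\alpha_{d_L}\in\mathbb R^n$ are i.i.d. $\mathcal N(0,\mathbf G)$, and $\boldsymbol\beta$ has the same law. With $\gamma=\rho^2\epsilon_L+\epsilon$, the arguments of the readout in the two models are

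$$
\mathbf S=\frac\rho{\sqrt{d_L}}\sum_{i=1}^{d_L}a_i\varphi(\boldsymbol\alpha_i)+\sqrt\epsilon\,\boldsymbol\xi,
\qquad
\bar{\mathbf S}=\rho\rho_L\boldsymbol\beta+\sqrt\gamma\,\boldsymbol\zeta .
$$

We shall join $\mathbf S$ to $\bar{\mathbf S}$ by a smooth path $(\mathbf S_t)_{0\le t\le T}$ of linear combinations of the two. Set

$$
\mathbf Y_t=f(\mathbf S_t;\mathbf A)+\sqrt\Delta\,\mathbf Z,\qquad
J(t)=H(\mathbf Y_t\mid\mathbf X)-H(\mathbf Y_t\mid\mathbf S_t).
\tag{4}
$$

By (2), $J(0)$ and $J(T)$ are the two mutual informations in (3). Lemma 4 gives

$$
|J(T)-J(0)|\le 2KT\sqrt{\frac n\Delta}\;\kappa,
\qquad
\kappa^2:=\sup_t\,\mathbb E\big\|\mathbb E[\dot{\mathbf S}_t\mid\mathbf X,\mathbf S_t]\big\|^2 .
\tag{5}
$$

It therefore suffices to find a path with $T\le\pi/2$ and

$$
\kappa^2\le C\rho^2\Big(\frac n{d_m}+\frac{n^2}{d_m^2}\Big).
\tag{6}
$$

**Non-linear activation.** If $\varphi$ is not linear, every $\sigma_\ell$ is positive. Moreover $\epsilon_L=\mathbb E(\varphi(x)-\rho_Lx)^2>0$, where $x\sim\mathcal N(0,\sigma_{L-1})$. Take $\mathbf v$ and $\boldsymbol\zeta$ independent of everything else, and let

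$$
\mathbf S_t=\mathbf S\cos t+\bar{\mathbf S}\sin t,\qquad 0\le t\le\pi/2 .
$$

Define $\boldsymbol\alpha_i'$ like $\boldsymbol\alpha_i$, using an independent copy of $\mathbf W^{(L)}$. Let the $u_i$ be independent uniform variables on $[0,1]$, and put

$$
\tilde{\boldsymbol\alpha}_i=u_i\boldsymbol\alpha_i+\sqrt{1-u_i^2}\,\boldsymbol\alpha'_i,
\qquad
M_{\mu\nu}=\frac1{d_L}\sum_{i=1}^{d_L}a_i^2\,\varphi'(\tilde\alpha_{i\mu})\,\varphi'(\alpha_{i\nu}).
\tag{7}
$$

Fix $g\in C_c^\infty(\mathbb R^n)$. Apply the covariance identity of Lemma 5 to $\boldsymbol\alpha_i$, with the other variables held fixed. The chain rule gives

$$
\mathbb E_{\mathcal F}\big[a_i\varphi(\alpha_{i\mu})g(\mathbf S_t)\big]
=\frac{\rho\cos t}{\sqrt{d_L}}\sum_\nu G_{\mu\nu}\,
\mathbb E_{\mathcal F}\big[a_i^2\varphi'(\tilde\alpha_{i\mu})\varphi'(\alpha_{i\nu})\,\partial_\nu g(\mathbf S_t)\big].
$$

Summing over $i$, and using ordinary Gaussian integration by parts for $\boldsymbol\xi,\boldsymbol\beta,\boldsymbol\zeta$, we obtain

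$$
\begin{aligned}
\mathbb E_{\mathcal F}[\mathbf S\,g(\mathbf S_t)]&=\cos t\;\mathbb E_{\mathcal F}\big[(\rho^2\,\mathbf G\circ\mathbf M+\epsilon\mathbf I)\nabla g(\mathbf S_t)\big],\\
\mathbb E_{\mathcal F}[\bar{\mathbf S}\,g(\mathbf S_t)]&=\sin t\;\mathbb E_{\mathcal F}\big[(\rho^2\rho_L^2\,\mathbf G+\gamma\mathbf I)\nabla g(\mathbf S_t)\big].
\end{aligned}
$$

The second matrix minus the first is $\rho^2\mathbf R$, where

$$
R_{\mu\nu}=G_{\mu\nu}(\rho_L^2-M_{\mu\nu})+\epsilon_L\delta_{\mu\nu}.
\tag{8}
$$

Since $\dot{\mathbf S}_t=\bar{\mathbf S}\cos t-\mathbf S\sin t$, it follows that

$$
\mathbb E_{\mathcal F}[\dot{\mathbf S}_t\,g(\mathbf S_t)]
=\rho^2\cos t\sin t\;\mathbb E_{\mathcal F}[\mathbf R\nabla g(\mathbf S_t)]
=\frac{\rho^2\cos t}{\sqrt\gamma}\,\mathbb E_{\mathcal F}[\mathbf R\boldsymbol\zeta\,g(\mathbf S_t)].
$$

The last equality is an integration by parts in $\boldsymbol\zeta$, on which $\mathbf R$ does not depend. This step is the device of Nourdin et al. (2014). As $g$ is arbitrary,

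$$
\mathbb E[\dot{\mathbf S}_t\mid\mathcal F,\mathbf S_t]=\frac{\rho^2\cos t}{\sqrt\gamma}\,\mathbb E[\mathbf R\boldsymbol\zeta\mid\mathcal F,\mathbf S_t].
$$

Now $\mathbf X$ is $\mathcal F$-measurable, $\gamma\ge\rho^2\epsilon_L$, and the samples are exchangeable. Jensen's inequality thus yields

$$
\kappa^2\le\frac{\rho^2}{\epsilon_L}\,\mathbb E\|\mathbf R\boldsymbol\zeta\|^2
=\frac{\rho^2}{\epsilon_L}\Big(n\,\mathbb ER_{11}^2+n(n-1)\,\mathbb ER_{12}^2\Big).
$$

By Lemma 6, $\mathbb ER_{11}^2\le C/d_m$ and $\mathbb ER_{12}^2\le C/d_m^2$. This proves (6).

**Linear activation.** If $\varphi(x)=cx$, then $\rho_L=c$ and $\gamma=\epsilon$. Choose $\boldsymbol\zeta=\boldsymbol\xi$ and $\mathbf v=\mathbf W^{(L)\intercal}\mathbf a/\|\mathbf a\|$, which is standard Gaussian and independent of $(\mathbf a,\boldsymbol\xi,\mathcal F)$. Then $\mathbf S-\bar{\mathbf S}=\rho c(r-1)\boldsymbol\beta$ with $r=\|\mathbf a\|/\sqrt{d_L}$. We have $\mathbb E(r-1)^2\le\mathbb E(r^2-1)^2=2/d_L$ and $\mathbb E\|\boldsymbol\beta\|^2=n\sigma_{L-1}$. The path $\mathbf S_t=(1-t)\mathbf S+t\bar{\mathbf S}$, with $T=1$, therefore satisfies

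$$
\kappa^2\le\mathbb E\|\mathbf S-\bar{\mathbf S}\|^2\le 2\rho^2\sigma_L\,n/d_L .
$$

So (6) holds in this case too. ∎

### 3.2 Proof of Corollary 2

Set $(\eta_L,\gamma_L)=(\rho,\epsilon)$ and $(\eta_{k-1},\gamma_{k-1})=(\eta_k\rho_k,\ \eta_k^2\epsilon_k+\gamma_k)$. This recursion ends at the stated $(\eta_0,\gamma_0)$, and $|\eta_k|\le C|\rho|$. Apply Theorem 1 to $I^{(k)}_n(\eta_k,\gamma_k)$ for $k=L,\dots,1$ and add the errors, noting that removing a layer cannot decrease the smallest width. ∎

## 4. Conclusion and perspectives

Layer reduction follows from two separate facts. Label noise makes the mutual information a Lipschitz function of the law of the teacher's outputs, whatever the architecture. And a wide random layer is close in law to a noisy linear one, with an error that can be estimated on two inputs. We have not revisited the other results of Camilli et al. (2025), on free entropy concentration and on the generalization error.

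For equal widths $d$, the equivalence with a GLM now holds whenever $n=o(d^2)$, and it can fail once $n\gg d^2$. This confirms, for the mutual information, the scale that Camilli et al. (2025) proposed by counting parameters. At $n=\Theta(d^2)$ our bound no longer vanishes. That regime has been studied with methods of statistical physics by Maillard et al. (2024) and Barbier et al. (2025), and a rigorous treatment of deep networks there is a natural next step.

## References

- J. Barbier, F. Camilli, M.-T. Nguyen, M. Pastore and R. Skerk. Optimal generalisation and learning transition in extensive-width shallow neural networks near interpolation. Preprint, 2025.
- J. Barbier, F. Krzakala, N. Macris, L. Miolane and L. Zdeborová. Optimal errors and phase transitions in high-dimensional generalized linear models. *PNAS* 116, 2019.
- F. Camilli, D. Tieplova and J. Barbier. Fundamental limits of overparametrized shallow neural networks for supervised learning. arXiv:2307.05635, 2023.
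- F. Camilli, D. Tieplova, E. Bergamin and J. Barbier. Information-theoretic reduction of deep neural networks to linear models in the overparametrized proportional regime. *COLT*, 2025. arXiv:2505.03577.
- S. Chatterjee. Fluctuations of eigenvalues and second order Poincaré inequalities. *Probab. Theory Related Fields* 143, 2009.
- H. Cui, F. Krzakala and L. Zdeborová. Bayes-optimal learning of deep random networks of extensive-width. *ICML*, 2023.
- S. Favaro, B. Hanin, D. Marinucci, I. Nourdin and G. Peccati. Quantitative CLTs in deep neural networks. arXiv:2307.06092, 2023.
- E. Gardner and B. Derrida. Three unfinished works on the optimal storage capacity of networks. *J. Phys. A* 22, 1989.
- C. Houdré, V. Pérez-Abreu and D. Surgailis. Interpolation, correlation identities, and inequalities for infinitely divisible variables. *J. Fourier Anal. Appl.* 4, 1998.
- A. Klukowski. Rate of convergence of polynomial networks to Gaussian processes. arXiv:2111.03175, 2021.
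- M. Ledoux, I. Nourdin and G. Peccati. Stein's method, logarithmic Sobolev and transport inequalities. *Geom. Funct. Anal.* 25, 2015. arXiv:1403.5855.
- A. Maillard, E. Troiani, S. Martin, F. Krzakala and L. Zdeborová. Bayes-optimal learning of an extensive-width neural network from quadratically many samples. *NeurIPS*, 2024.
- I. Nourdin and G. Peccati. Stein's method on Wiener chaos. *Probab. Theory Related Fields* 145, 2009.
- I. Nourdin, G. Peccati and Y. Swan. Entropy and the fourth moment phenomenon. *J. Funct. Anal.* 266, 2014. arXiv:1304.1255.
- F. Otto and C. Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. *J. Funct. Anal.* 173, 2000.
- Y. Polyanskiy and Y. Wu. Wasserstein continuity of entropy and outer bounds for interference channels. *IEEE Trans. Inform. Theory* 62, 2016. arXiv:1504.04419.

## Appendix A. Continuity of the output channel

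The following is a version, along a path, of the entropy continuity of Polyanskiy and Wu (2016).

**Lemma 4 (Information along a path).** *Let $(\mathbf X,\mathbf S,\bar{\mathbf S})$ be independent of $(\mathbf A,\mathbf Z)$, where $\mathbf S,\bar{\mathbf S}\in\mathbb R^n$ have finite fourth moments. Let $\mathbf S_t=b(t)\mathbf S+\bar b(t)\bar{\mathbf S}$ with deterministic $b,\bar b\in C^2([0,T])$. Then the function $J$ in (4) satisfies (5).*

*Proof.* All entropies are finite, because $\mathbf Y_t$ has finite second moment and contains independent Gaussian noise. Let $V$ be either $\mathbf X$ or $(\mathbf S,\bar{\mathbf S})$. In the second case $H(\mathbf Y_t\mid V)=H(\mathbf Y_t\mid\mathbf S_t)$, so the two choices give the two terms of $J(t)$.

Fix $t$. Let $q$ be the conditional density of $\mathbf Y_t$ given $V$, and let $\hat{\mathbf Z}(\mathbf y)=\mathbb E[\mathbf Z\mid V,\mathbf Y_t=\mathbf y]$. Expand the square in the Gaussian density of the noise and apply Jensen's inequality. For all $\mathbf y,\mathbf h\in\mathbb R^n$, this gives

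$$
\frac{q(\mathbf y+\sqrt\Delta\,\mathbf h)}{q(\mathbf y)}
=\mathbb E\big[e^{-\mathbf h\cdot\mathbf Z-\|\mathbf h\|^2/2}\,\big|\,V,\mathbf Y_t=\mathbf y\big]
\ge e^{-\mathbf h\cdot\hat{\mathbf Z}(\mathbf y)-\|\mathbf h\|^2/2}.
$$

In the resulting pointwise bound on $q$, take $\mathbf y=\mathbf Y_t$ and $\mathbf h=(\mathbf Y_s-\mathbf Y_t)/\sqrt\Delta$, and write $\hat{\mathbf Z}=\hat{\mathbf Z}(\mathbf Y_t)$. Since relative entropy is non-negative,

$$
H(\mathbf Y_s\mid V)\le-\mathbb E\log q(\mathbf Y_s)\le H(\mathbf Y_t\mid V)+\mathbb E[\mathbf h\cdot\hat{\mathbf Z}]+\tfrac12\mathbb E\|\mathbf h\|^2 .
$$

By Taylor's formula, $\sqrt\Delta\,\mathbf h=(s-t)f'(\mathbf S_t;\mathbf A)\circ\dot{\mathbf S}_t+O((s-t)^2)$ in $L^2$. The implied constant may depend on the dimensions, but not on $s$ or $t$. Also $\mathbb E\|\hat{\mathbf Z}\|^2\le\mathbb E\|\mathbf Z\|^2=n$. Hence

$$
H(\mathbf Y_s\mid V)-H(\mathbf Y_t\mid V)\le\frac{s-t}{\sqrt\Delta}\,
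\mathbb E\big[\dot{\mathbf S}_t\cdot\big(f'(\mathbf S_t;\mathbf A)\circ\hat{\mathbf Z}\big)\big]+O((s-t)^2).
$$

According to the choice of $V$, the vector $\hat{\mathbf Z}$ is a function of $(\mathbf X,\mathbf Y_t)$ or of $(\mathbf S_t,\mathbf Y_t)$. In both cases the factor multiplying $\dot{\mathbf S}_t$ is a function of $(\mathbf X,\mathbf S_t,\mathbf A,\mathbf Z)$. We may thus replace $\dot{\mathbf S}_t$ by its conditional expectation given these variables, which equals $\mathbb E[\dot{\mathbf S}_t\mid\mathbf X,\mathbf S_t]$ by independence. The Cauchy–Schwarz inequality now gives

$$
H(\mathbf Y_s\mid V)-H(\mathbf Y_t\mid V)\le K\kappa\sqrt{n/\Delta}\;|s-t|+O((s-t)^2).
$$

The same bound holds with $s$ and $t$ exchanged. Summing over a partition of $[0,T]$ and letting its mesh tend to zero, we get $|H(\mathbf Y_T\mid V)-H(\mathbf Y_0\mid V)|\le KT\kappa\sqrt{n/\Delta}$. Adding the bounds for the two choices of $V$ proves (5). ∎

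## Appendix B. Gaussian covariance identity

This identity is classical (Houdré et al., 1998). The rotation in its proof is also used by Camilli et al. (2025).

**Lemma 5 (Covariance identity).** *Let $\boldsymbol\alpha,\boldsymbol\alpha'\sim\mathcal N(0,\mathbf G)$ and $u$ uniform on $[0,1]$ be independent, with $\mathbf G$ possibly singular. Put $\tilde{\boldsymbol\alpha}=u\boldsymbol\alpha+\sqrt{1-u^2}\,\boldsymbol\alpha'$. For every $C^1$ function $g$ with bounded gradient,*

$$
\mathbb E[\varphi(\alpha_\mu)g(\boldsymbol\alpha)]=\sum_\nu G_{\mu\nu}\,\mathbb E[\varphi'(\tilde\alpha_\mu)\,\partial_\nu g(\boldsymbol\alpha)].
$$

*Proof.* Let $\boldsymbol\alpha(\tau)=\boldsymbol\alpha\sin\tau+\boldsymbol\alpha'\cos\tau$. The vectors $\boldsymbol\alpha(\tau)$ and $\dot{\boldsymbol\alpha}(\tau)$ are independent $\mathcal N(0,\mathbf G)$, and $\boldsymbol\alpha=\boldsymbol\alpha(\tau)\sin\tau+\dot{\boldsymbol\alpha}(\tau)\cos\tau$. Integrating by parts in $\dot{\boldsymbol\alpha}(\tau)$,

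$$
\frac d{d\tau}\mathbb E[\varphi(\alpha_\mu(\tau))g(\boldsymbol\alpha)]
=\mathbb E[\varphi'(\alpha_\mu(\tau))\,\dot\alpha_\mu(\tau)\,g(\boldsymbol\alpha)]
=\cos\tau\sum_\nu G_{\mu\nu}\,\mathbb E[\varphi'(\alpha_\mu(\tau))\,\partial_\nu g(\boldsymbol\alpha)].
$$

Integrate over $[0,\pi/2]$ and substitute $u=\sin\tau$. The boundary term at $\tau=0$ is $\mathbb E\varphi(\alpha'_\mu)\,\mathbb Eg(\boldsymbol\alpha)$, which vanishes because $\varphi$ is odd. ∎

## Appendix C. Moment bounds for two inputs

The induction below is a compact form of the propagation of norms and near-orthogonality in Camilli et al. (2025).

**Lemma 6 (Remainder moments).** *If $\varphi$ is not linear, the matrix (8) satisfies $\mathbb ER_{11}^2\le C/d_m$ and $\mathbb ER_{12}^2\le C/d_m^2$.*

*Proof.* These entries involve only two samples, so take $n=2$. Write $U\approx V$ if, for every $k\ge1$, the $L^k$ norm of $U-V$ is at most $C_k/\sqrt{d_m}$, with $C_k$ depending only on $k,\varphi,L$. We use two elementary facts.

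1. By the Minkowski and Hölder inequalities, $\approx$ is transitive and is preserved by Lipschitz maps, by averages, and by products of variables whose moments are bounded uniformly in the widths.
2. An average of at least $d_m$ i.i.d. variables, with a fixed law having all moments, is $\approx$ its mean. This follows by expanding even powers of the centred sum.

Let $\mathbf G^{(\ell)}$ be the $2\times2$ matrix with entries $\mathbf X_\mu^{(\ell)}\cdot\mathbf X^{(\ell)}_\nu/d_\ell$. We claim that $\mathbf G^{(\ell)}\approx\sigma_\ell\mathbf I$. For $\ell=0$ this is fact 2. Suppose it holds for $\ell-1$, and write $\sigma=\sigma_{\ell-1}>0$.

Given the earlier layers, the pre-activation vectors of the neurons in layer $\ell$ are i.i.d. $\mathcal N(0,\mathbf G^{(\ell-1)})$. We may therefore realize them as $\boldsymbol\alpha_i^{(\ell)}=(\mathbf G^{(\ell-1)})^{1/2}\mathbf z_i$, with fresh standard Gaussian vectors $\mathbf z_i\in\mathbb R^2$. Applying $|\sqrt\lambda-\sqrt\sigma|\le|\lambda-\sigma|/\sqrt\sigma$ to the eigenvalues gives $(\mathbf G^{(\ell-1)})^{1/2}\approx\sqrt\sigma\,\mathbf I$. Thus $\boldsymbol\alpha^{(\ell)}_i\approx\sqrt\sigma\,\mathbf z_i$, uniformly in $i$, and

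$$
\mathbf G^{(\ell)}=\frac1{d_\ell}\sum_i\varphi(\boldsymbol\alpha^{(\ell)}_i)\varphi(\boldsymbol\alpha^{(\ell)}_i)^\intercal
\approx\frac1{d_\ell}\sum_i\varphi(\sqrt\sigma\,\mathbf z_i)\varphi(\sqrt\sigma\,\mathbf z_i)^\intercal
\approx\sigma_\ell\mathbf I .
$$

The off-diagonal mean is zero because $\varphi$ is odd. This proves the claim.

Now take $\ell=L$, so that $\sigma=\sigma_{L-1}$ and $\mathbf G=\mathbf G^{(L-1)}\approx\sigma\mathbf I$. Realize $\boldsymbol\alpha_i'=\mathbf G^{1/2}\mathbf z_i'$ in the same way, and put $\tilde{\mathbf z}_i=u_i\mathbf z_i+\sqrt{1-u_i^2}\,\mathbf z_i'$. Then $\tilde{\boldsymbol\alpha}_i\approx\sqrt\sigma\,\tilde{\mathbf z}_i$. Since $\varphi'$ is Lipschitz, the two facts applied to (7) give

$$
M_{\mu\nu}\approx\mathbb E\big[\varphi'(\sqrt\sigma\,\tilde z_{1\mu})\,\varphi'(\sqrt\sigma\,z_{1\nu})\big].
$$

For $\mu\ne\nu$, the variables $\tilde z_{1\mu}$ and $z_{1\nu}$ are independent standard Gaussians, so the right side is $\rho_L^2$. For $\mu=\nu$ it is $\sigma_L/\sigma$, by Lemma 5 in dimension one with $G=\sigma$ and $g=\varphi$. Consequently

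$$
R_{11}\approx\sigma\Big(\rho_L^2-\frac{\sigma_L}{\sigma}\Big)+\epsilon_L=0,
$$

which is the first bound. The second follows from $G_{12}\approx0$ and $M_{12}\approx\rho_L^2$:

$$
\mathbb ER_{12}^2\le\big(\mathbb EG_{12}^4\big)^{1/2}\big(\mathbb E(\rho_L^2-M_{12})^4\big)^{1/2}\le \frac C{d_m^2}.\qquad∎
$$

## Appendix D. Proof of Proposition 3

Here $H(\mathbf Y\mid\mathbf S)=\frac n2\log(2\pi e\Delta)$ in both models. In the GLM, conditioning on the weights can only decrease $H(\mathbf Y\mid\mathbf X)$, so

$$
\tfrac1nI_n^{(0)}(\rho_1,\epsilon_1)\ge\tfrac12\log(1+\epsilon_1/\Delta)>0 .
$$

For the network, fix $\delta\in(0,1]$ and let $\hat{\boldsymbol\theta}=\boldsymbol\theta+\delta\boldsymbol\theta'$, where $\boldsymbol\theta'$ is an independent copy of the $d^2+d$ weights. Let $\hat{\mathbf S}$ be the output of the network with weights $\hat{\boldsymbol\theta}$. The contributions of distinct neurons to $S_\mu-\hat S_\mu$ are centred and uncorrelated, and $\varphi$ is Lipschitz. Hence $\mathbb E(S_\mu-\hat S_\mu)^2\le C\delta^2$. Data processing and the maximum entropy property of the Gaussian give

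$$
H(\mathbf Y\mid\mathbf X)\le I(\hat{\boldsymbol\theta};\boldsymbol\theta)+H(\mathbf Y-\hat{\mathbf S})
\le d^2\log(1+\delta^{-2})+\frac n2\log\big(2\pi e(\Delta+C\delta^2)\big).
$$

Therefore $\frac1nI^{(1)}_n(1,0)\le\frac{d^2}n\log(1+\delta^{-2})+C\delta^2/\Delta$. Letting $n/d^2\to\infty$ and then $\delta\to0$ shows that $\frac1nI_n^{(1)}(1,0)\to0$, while the GLM's mutual information per sample stays bounded away from zero. ∎
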